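\documentclass[10pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newcommand\Z{\mathbb{Z}}
\newcommand\PP{\mathbb{P}}
\newcommand\EE{\mathbb{E}}
\newcommand\h{\mathfrak{h}}
\newcommand\kk{\mathfrak{k}}

\theoremstyle{plain}
\newtheorem{definition}{Definition}[section]
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem*{theorem*}{Theorem}
\newtheorem*{question*}{Question}

\title[Filling points in the Martin boundary]{Filling points in the Martin boundary of Coxeter groups and right-angled Artin groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the Martin boundary of irreducible non-affine Coxeter groups and of irreducible right-angled Artin groups.
Our results apply to the simple random walk and, on a Coxeter group, to every finitely supported generating measure that decreases along the Bruhat order.
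We prove Ancona inequalities whose endpoints range over whole half-spaces.
We deduce that a part of the Martin boundary projects onto a geometric space of filling points, which for an Artin group is the boundary of the contact graph.
The projection is a homeomorphism above recurrent points, which carry the harmonic measure, and it can fail to be injective elsewhere.
We also show that the Morse boundary is dense in the minimal Martin boundary and that the Martin boundary carries a unique stationary measure.
\end{abstract}

\maketitle

\section{Introduction}

The Martin boundary of a transient random walk on a group encodes its positive harmonic functions.
For finitely supported walks on non-elementary hyperbolic groups, Ancona \cite{Ancona} identified it with the Gromov boundary.
For relatively hyperbolic groups, Gekhtman, Gerasimov, Potyagailo and Yang \cite{GGPY} proved that it covers the Bowditch boundary, with a single point above each conical limit point.
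Both theorems give a geometric test for convergence to a typical Martin point, and this test applies to \emph{every} sequence in the group.

Much less is known once product regions overlap, as they do in mapping class groups and in right-angled Artin and Coxeter groups.
Cordes, Dussaule and Gekhtman \cite{CDG} injected the Morse boundary of such a group into its Martin boundary, and showed that the image has zero harmonic measure unless the group is hyperbolic.
They pointed to a larger set, analogous to the conical limit points: for mapping class groups, they conjectured that the recurrent foliations embed in the Martin boundary.

The strongest results we know in this direction are due to Liu and Yang \cite{LiuYang}, and hold for all irreducible finitely supported walks.
They extended the map of \cite{CDG} to all non-amenable groups.
For geometric actions with contracting elements, they mapped a set of full Patterson--Sullivan measure to the Martin boundary.
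That map is continuous for a direct limit topology, and Martin kernels are shown to converge in linear neighborhoods of geodesic rays.
They obtained convergence along arbitrary sequences when there is a Morse hyperplane, for instance in right-angled Coxeter groups whose graph has a vertex lying in no induced square.
A one-ended right-angled Artin group has no Morse hyperplane.

The missing ingredient is an Ancona inequality with arbitrary endpoints.
The deviation inequalities of \cite{MathieuSisto} and \cite{CDG} show that a random path from $x$ to $y$ is likely to pass near a point $p$, provided the geodesic from $x$ to $y$ looks hyperbolic at all scales around $p$.
They do not apply when $x$ or $y$ lies very deep in a product region.
We prove such an inequality for Coxeter groups and right-angled Artin groups, and we deduce the analogue of the conjecture of \cite{CDG} for these groups.

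\medskip
Let $(W,S)$ be a Coxeter system with $S$ finite.
We call a probability measure $\mu$ on $W$ \emph{monotone} if its support is finite and contains $S$, and if
$$\mu(v)\geq \mu(w)\quad\text{whenever } e\neq v\leq w \text{ in the Bruhat order.}$$
Every measure with support $S$ is monotone, and so is the uniform measure on any ball of positive radius.
Among the probability measures on such a ball, the monotone ones form a set with non-empty interior.
They need not be symmetric.
Throughout the paper, $(\Gamma,\mu)$ is one of the following.
\begin{enumerate}[(a)]
\item The group $\Gamma$ is an irreducible Coxeter group which is neither finite nor affine, and $\mu$ is monotone.
\item The group $\Gamma$ is a right-angled Artin group whose graph has at least two vertices and is not a join.
The measure $\mu$ either is symmetric with support the standard generators and their inverses, or is a finitely supported non-increasing function of word length, positive on the generators.
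\end{enumerate}

The Cayley graph of $\Gamma$ is cut by walls into half-spaces.
For half-spaces $\h\supsetneq \h'$, write $\h\gg\h'$ if only finitely many walls cross both of them.
A \emph{barrier} is a quadruple $\h_0\gg\h_1\gg\h_2\gg\h_3$.
It is an \emph{$L$-barrier centered at $p$} if $p$ is within distance $L$ of both $\h_0^c$ and $\h_3$.
Let $G$ be the Green function of the walk.

\begin{theorem}\label{thmAncona}
For every $L$ there exists $C$ such that, for every $L$-barrier centered at a point $p$, every $x\notin \h_0$ and every $y\in\h_3$,
$$C^{-1}G(x,p)G(p,y)\leq G(x,y)\leq C\,G(x,p)G(p,y).$$
Moreover, for every $\epsilon>0$ there exists $M=M(L,\epsilon)$ such that the trajectories avoiding the ball $B_M(p)$ contribute at most $\epsilon G(x,y)$ to $G(x,y)$.
\end{theorem}

An infinite sequence $\h_0\gg\h_1\gg\cdots$ defines a point at infinity, which we call a \emph{filling point}.
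These points form a space $\partial_f\Gamma$, described in Section~\ref{secfilling}.
If $\Gamma$ is hyperbolic, this is the Gromov boundary.
If $\Gamma$ is a right-angled Artin group, it is the boundary of the contact graph, which plays the role of the curve graph.
A filling point is \emph{recurrent} if it is defined by a nested sequence of $L$-barriers, for some $L$.

The next three theorems say that the Martin boundary is related to $\partial_f\Gamma$ as Thurston's boundary is related to the boundary of the curve graph.
They correspond to Klarreich's theorem \cite{Klarreich}, Masur's criterion for unique ergodicity \cite{Masur} and Keane's examples \cite{Keane}.

\begin{theorem}\label{thmprojection}
There is a $\Gamma$-invariant subset $\partial^f_\mu\Gamma$ of the Martin boundary and an equivariant, continuous and closed surjection
$$\Pi:\partial_\mu^f\Gamma\to\partial_f\Gamma$$
with the following property.
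A sequence in $\Gamma$ converges to a filling point $\xi$ if and only if all its limit points in the Martin compactification lie in $\Pi^{-1}(\xi)$.
Every fiber of $\Pi$ is compact and contains a minimal point.
\end{theorem}

\begin{theorem}\label{thmrecurrent}
If $\xi$ is recurrent, then $\Pi^{-1}(\xi)$ is a single minimal point $\Psi(\xi)$.
The map $\Psi$ is a homeomorphism from the set of recurrent points onto its image.
Every Morse geodesic ray and almost every sample path converges to a recurrent point.
\end{theorem}

\begin{theorem}\label{thmexample}
For the simple random walk on
$$\langle a,b,c,d\mid [a,b]=[b,c]=[c,d]=e\rangle,$$
some fiber of $\Pi$ contains two distinct minimal points.
\end{theorem}

The map $\Psi$ extends the map of \cite{CDG} and \cite{LiuYang} from the Morse boundary to a set of full harmonic measure.
In particular, the topology that the Martin boundary induces on the Morse boundary is that of $\partial_f\Gamma$, and is the same for all our measures.
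We also obtain information on the whole Martin boundary.

\begin{theorem}\label{thmdynamics}
The following hold.
\begin{enumerate}
\item The image of the Morse boundary is dense in the minimal Martin boundary.
\item The harmonic measure is the only $\mu$-stationary probability measure on the Martin boundary.
Its support is the closure of the minimal boundary, and is contained in every non-empty closed invariant subset.
\item Every rank one element of $\Gamma$ acts on the Martin compactification with north-south dynamics.
\end{enumerate}
\end{theorem}

North-south elements and a unique minimal closed invariant set were found in \cite{LiuYang} for the right-angled Coxeter groups mentioned above.

\medskip
Our proof of Theorem~\ref{thmAncona} does not estimate the length of detours.
It rests on two facts.
First, by the reflection principle, $G(x,\cdot)$ does not increase along geodesics leaving $x$.
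So, up to a constant, a point on the far side of a barrier is no easier to reach than its center, wherever $x$ is.
Second, the Green function is summable over all \emph{pairs} of points lying near two separated walls.
The reflection principle is classical.
We use it in the form known as polarization \cite{Baernstein}, and the resulting monotonicity for simple random walks on Coxeter groups appears in work of White \cite{White}.

We do not describe the complement of $\partial^f_\mu\Gamma$, and we do not treat arbitrary finitely supported measures.
The word geodesics constructed by Rafi and Verberne \cite{RafiVerberne} suggest that Theorem~\ref{thmAncona} requires some hypothesis on $\mu$.
Since our method needs reflections, it does not settle the conjecture of \cite{CDG} for mapping class groups themselves.

\begin{question*}
Does every mapping class group carry a finitely supported generating measure for which Theorems~\ref{thmprojection} and~\ref{thmrecurrent} hold, with the boundary of the curve graph in place of $\partial_f\Gamma$?
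\end{question*}

\subsection*{Organization of the paper}
Section~\ref{secboundaries} collects facts on Martin boundaries and walls, and defines the filling boundary.
Theorem~\ref{thmAncona} is proved in Section~\ref{secdeviation}.
In Section~\ref{secmap}, we construct $\Pi$ and show that it is injective above recurrent points.
Section~\ref{secmeasure} deals with the harmonic measure and completes the proofs of Theorems~\ref{thmrecurrent} and~\ref{thmdynamics}.
The example of Theorem~\ref{thmexample} is built in Section~\ref{secexample}.

\section{Random walks, walls and boundaries}\label{secboundaries}

\subsection{The Martin boundary}
Let $X_n$ be the random walk driven by $\mu$, with law $\PP_x$ when started at $x$.
Set
$$p_n(x,y)=\mu^{*n}(x^{-1}y),\qquad G(x,y)=\sum_{n\geq0}p_n(x,y),\qquad K(x,y)=\frac{G(x,y)}{G(e,y)},$$
and $G(x,Y)=\sum_{y\in Y}G(x,y)$ for $Y\subset\Gamma$.
Replacing $\mu$ by $\frac12(\delta_e+\mu)$ doubles $G$ and does not affect any of our statements.
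Until Section~\ref{secexample}, we therefore assume that $\mu(e)\geq 1/2$.

Let $d$ be the word metric, $|x|=d(e,x)$, and let $R\geq 1$ bound the length of the steps.
Our groups are non-amenable, so $G(\cdot,e)$ is square summable and tends to $0$ at infinity.
Let $1/A$ be the least mass of a generator.
Every non-negative superharmonic function $u$ satisfies the Harnack inequality $u(x)\leq A^{d(x,x')}u(x')$, and so does $G$ in each variable.
We also have
\begin{equation}\label{triangle}
G(x,p)G(p,y)\leq G(e,e)G(x,y).
\end{equation}

The Martin compactification $\Gamma\cup\partial_\mu\Gamma$ is a compact metrizable space.
A sequence $y_n$ going to infinity converges to $\omega\in\partial_\mu\Gamma$ when $K(\cdot,y_n)$ converges pointwise to a function $K_\omega$, which determines $\omega$.
This function is harmonic because $\mu$ has finite support.
The point $\omega$ is \emph{minimal} if every positive harmonic function bounded by a multiple of $K_\omega$ is proportional to $K_\omega$.
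We will use the following, see \cite{Sawyer} or \cite[Section~24]{Woess}.

\begin{theorem*}
Let $u$ be a positive harmonic function with $u(e)=1$.
Let $\PP^u$ be the law of the Markov chain started at $e$ with transitions $p_1(x,y)u(y)/u(x)$.
This chain almost surely converges to a minimal point.
If $\nu_u$ is the law of the limit, then $u=\int K_\omega\,d\nu_u(\omega)$.
\end{theorem*}

The harmonic measure is $\nu=\nu_1$.

\subsection{Walls}
We refer to \cite{Davis} for Coxeter groups.
A \emph{reflection} of $W$ is a conjugate $r$ of an element of $S$.
Its \emph{wall} is the set of edges of the Cayley graph that are flipped by left multiplication by $r$.
The wall divides $W$ into two convex \emph{half-spaces}, which $r$ exchanges.
If $x$ and $y$ lie on the same side of the wall, then
\begin{equation}\label{sameside}
d(x,y)<d(x,ry).
\end{equation}
The Bruhat order is generated by the relations $w<rw$, where $r$ is a reflection and $|w|<|rw|$.
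It is preserved by inversion, so the reflected measure $\check\mu(g)=\mu(g^{-1})$ is monotone whenever $\mu$ is.

The distance $d(x,y)$ is the number of walls separating $x$ from $y$.
Hence the Gromov product
$$(x|z)_p=\tfrac12\big(d(x,p)+d(p,z)-d(x,z)\big)$$
is the number of half-spaces that contain $x$ and $z$ but not $p$.
Two half-spaces $\h$ and $\kk$, or their walls, \emph{cross} if each of $\h,\h^c$ meets each of $\kk,\kk^c$.

\begin{theorem*}[Parallel wall theorem \cite{BrinkHowlett}]
There exists $\kappa$ such that, whenever $d(p,\h)>\kappa$, some half-space strictly contains $\h$ and does not contain $p$.
\end{theorem*}

The group $W$ is the vertex set of the Davis complex $\Sigma$, a $\mathrm{CAT}(0)$ space on which it acts geometrically.
The fixed set of a reflection in $\Sigma$, which we also call a wall, is convex and divides $\Sigma$ into two convex sides.
These walls form a locally finite family, and walls that cross intersect in $\Sigma$.

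If $W$ is irreducible and neither finite nor affine, it is not virtually cyclic and contains a rank one isometry of $\Sigma$ \cite{CapraceFujiwara}.
It is thus acylindrically hyperbolic \cite{Sisto}, \cite{Osin}, and its Morse boundary is infinite.
It has no non-trivial finite normal subgroup, since the parabolic closure of such a subgroup would be a finite direct factor.
By \cite[Theorem~2.35]{DGO}, it is therefore not inner amenable: there is no conjugation invariant mean on $W\setminus\{e\}$.

\medskip
Let now $\Gamma$ be a right-angled Artin group as in case~(b).
Let $W$ be the graph product of infinite dihedral groups over the same graph.
This is an irreducible right-angled Coxeter group, neither finite nor affine.
Identifying each copy of $\Z$ with an infinite dihedral group, syllable by syllable, gives an isomorphism between the Cayley graphs of $\Gamma$ and $W$, see \cite{DavisJanuszkiewicz}.
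It identifies the universal cover of the Salvetti complex with $\Sigma$, hyperplanes with walls, and our random walk with a monotone random walk on $W$.
In both cases, we can thus regard $\Gamma$ as the vertex set of $\Sigma$.
Both groups $\Gamma$ and $W$ act on it simply transitively, preserving the walls and the transition probabilities.

\subsection{The filling boundary}\label{secfilling}
The relation $\gg$ is a variant of the separation conditions of \cite{BehrstockCharney} and \cite{CharneySultan}.
Note that $\h\gg\h'$ implies $\h'^c\gg\h^c$, and also $\kk\gg\kk'$ whenever $\kk\supset\h$ and $\kk'\subset\h'$.

\begin{lemma}\label{lemfinite}
Let $\h\gg\h'$ and $p\in\Gamma$.
Only finitely many half-spaces not containing $p$ meet both $\h^c$ and $\h'$.
In particular, $(x|z)_p$ is bounded for $x\notin\h$ and $z\in\h'$.
\end{lemma}

\begin{proof}
Fix $x_0\notin\h$ and $z_0\in\h'$.
Only finitely many half-spaces contain $x_0$ or $z_0$ but not $p$.
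If $\kk$ is any other half-space as in the statement, then both $\kk$ and $\kk^c$ meet $\h^c$ and $\h'$.
So $\kk$ crosses both $\h$ and $\h'$, which leaves finitely many possibilities.
\end{proof}

A \emph{chain} is an infinite sequence $\h_0\gg\h_1\gg\cdots$.
Its intersection is empty, since two points are separated by finitely many walls.
By Lemma~\ref{lemfinite}, for every chain $(\kk_j)$ and every pair $\h\gg\h'$,
\begin{equation}\label{absorb}
\text{if every $\kk_j$ meets $\h'$, then $\kk_j\subset\h$ for large $j$.}
\end{equation}
Call two chains \emph{equivalent} if every term of each contains a term of the other.
By~(\ref{absorb}), inequivalent chains have disjoint terms.

\begin{definition}
A filling point is an equivalence class $\xi$ of chains $(\h_i)$.
We say that a half-space contains $\xi$ if it contains some $\h_i$.
The point $\xi$ is recurrent if there exist $L$ and $L$-barriers $(\h_0^j,\dots,\h_3^j)$, $j\geq0$, such that $\h_0^{j+1}\subset\h_3^j$ and the chain $(\h_0^j)_j$ represents $\xi$.
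\end{definition}

Let $\partial_f\Gamma$ be the set of filling points.
We topologize $\Gamma\cup\partial_f\Gamma$ as follows.
Points of $\Gamma$ are isolated, and a basic neighborhood of $\xi$ consists of some $\h_i$ together with the filling points it contains.
This space is Hausdorff and second countable.
A sequence in $\Gamma$ converges to $\xi$ if and only if it eventually lies in every $\h_i$.

In a right-angled Artin group, a wall crossing both $\h$ and $\h'$ has infinitely many parallel copies that do the same.
So $\h\gg\h'$ means that no wall crosses both.
Filling points are then the regular points of the Roller boundary, which form the boundary of the contact graph \cite{FLM}.
We will not use this identification.

\subsection{Comparing with the Morse boundary}
A Morse geodesic ray of $\Gamma$ is at finite Hausdorff distance from a contracting geodesic ray of $\Sigma$, and the axis of a rank one isometry is contracting, see \cite{BestvinaFujiwara} and \cite{CharneySultan}.
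Let $\alpha$ be a contracting ray or line, and let $\alpha(t(x))$ be the projection of $x\in\Sigma$ to $\alpha$.
Contraction provides $D>0$ such that
\begin{equation}\label{contraction}
\text{if $t(y)-t(x)\geq D$, then $[x,y]$ meets $B_D(\alpha(s))$ for all $s\in[t(x),t(y)]$.}
\end{equation}

\begin{lemma}\label{lemMorse}
Every Morse geodesic ray converges to a recurrent point.
This defines an equivariant injection of the Morse boundary into $\partial_f\Gamma$.
\end{lemma}

\begin{proof}
Let $M$ bound the number of walls meeting a ball of radius $D$ in $\Sigma$.
Choose $l$ such that the endpoints of any geodesic of length $l$ are strictly separated by more than $2M$ walls.
Put $t_i=(i+1)(l+3D)$.

Consider a wall strictly separating $\alpha(t_i)$ from $\alpha(t_i+l)$.
Suppose that $t$ takes a value outside $[t_i-D,t_i+l+D]$ on this wall.
By convexity and~(\ref{contraction}), the wall then meets $B_D(\alpha(t_i-D))$ or $B_D(\alpha(t_i+l+D))$.
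This can happen for at most $2M$ walls, so we can choose a separating wall $H_i$ for which it does not.
Let $\h_i$ be the half-space on the side of $\alpha(t_i+l)$.

The subsets $\{t<t_i-D\}$ and $\{t>t_i+l+D\}$ of $\Sigma$ are connected and miss $H_i$.
They lie on opposite sides of $H_i$, because $\alpha$ crosses $H_i$ only once.
So, as subsets of $\Gamma$,
\begin{equation}\label{sandwich}
\{t>t_i+l+D\}\subset\h_i\subset\{t\geq t_i-D\}.
\end{equation}
The $\h_i$ are thus nested.
By~(\ref{contraction}), a wall meeting both $H_i$ and $H_{i+1}$ meets $B_D(\alpha(t_i+l+D))$, hence $\h_i\gg\h_{i+1}$.
By~(\ref{sandwich}), any four consecutive terms form an $L$-barrier, with $L$ independent of $i$.
This gives a recurrent point, and a sequence $y_n$ converges to it if and only if $t(y_n)\to+\infty$.
Finally,~(\ref{contraction}) shows that $t$ tends to $+\infty$ along a geodesic ray of $\Sigma$ exactly when this ray is asymptotic to $\alpha$.
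\end{proof}

\section{Deviation inequalities}\label{secdeviation}

\subsection{Monotonicity of the Green function}

\begin{lemma}\label{lemreflection}
If $x$ and $y$ lie on the same side of the wall of a reflection $r$, then
$$G(x,y)\geq G(x,ry)=G(rx,y).$$
\end{lemma}

\begin{proof}
Let $\h$ be a side of the wall.
For $x,y\in\h$, set $q_n(x,y)=p_n(x,y)-p_n(x,ry)$.
Clearly $q_0\geq0$.
We have $x^{-1}ry=(x^{-1}rx)x^{-1}y$, so~(\ref{sameside}) gives $x^{-1}y<x^{-1}ry$ in the Bruhat order.
Since $\mu$ is monotone and $\mu(e)\geq1/2$, we get $q_1\geq0$.
Pairing $z$ with $rz$ and using the invariance of $p_1$ under $r$, we find
$$q_{n+1}(x,y)=\sum_{z\in\Gamma}p_n(x,z)\big(p_1(z,y)-p_1(z,ry)\big)=\sum_{z\in\h}q_n(x,z)q_1(z,y).$$
So $q_n\geq0$ for all $n$, and we sum over $n$.
\end{proof}

\begin{proposition}\label{propmonotone}
For all $x,z,p\in\Gamma$, setting $k=(x|z)_p$,
$$G(x,z)\leq A^{2\kappa k}G(x,p)\qquad\text{and}\qquad G(z,x)\leq A^{2\kappa k}G(p,x).$$
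\end{proposition}

\begin{proof}
We argue by induction on $k$.
Let $y,y'$ be consecutive points of a geodesic leaving $x$.
Then $y'=ry$ for a reflection $r$ whose wall has $x$ and $y$ on the same side.
By Lemma~\ref{lemreflection}, both $G(x,\cdot)$ and $G(\cdot,x)$ are non-increasing along the geodesic.
This settles the case $k=0$.

Assume that $k\geq1$.
Among the $k$ half-spaces containing $x$ and $z$ but not $p$, choose one, $\h$, which is maximal for inclusion.
Let $r$ be its reflection.
The parallel wall theorem gives $d(p,\h)\leq\kappa$, hence $d(p,rp)\leq2\kappa$.
As $rp\in\h$,~(\ref{sameside}) shows that $rp$ is strictly closer than $p$ to both $x$ and $z$.
So $(x|z)_{rp}\leq k-1$.
We apply the induction hypothesis to $rp$, and then the Harnack inequality.
\end{proof}

\subsection{The Green function between two walls}
For a half-space $\h$ with reflection $r$, set
$$N(\h)=\{x\in\Gamma:\ d(x,rx)\leq2R\},\qquad u_\h(x)=\PP_x(X_n\in\h\text{ for all large }n).$$
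A step of the walk that enters or leaves $\h$ has both endpoints in $N(\h)$.
Every point of $N(\h)$ is within $2R$ of both $\h$ and $\h^c$.

\begin{lemma}\label{lemtransient}
Almost surely, the walk crosses each wall finitely many times.
The functions $u_\h$ are positive, and there exists $C_0$ such that for all $x$ and $\h$,
$$G(x,N(\h))\leq C_0\,u_\h(x).$$
\end{lemma}

\begin{proof}
Let $\mathcal R$ be the set of reflections.
The process $X_n^{-1}rX_n$, with products taken in $W$, is a Markov chain on $\mathcal R$.
Its transition operator is $Qf(r)=\sum_g\mu(g)f(g^{-1}rg)$.

We claim that $Q$ has norm less than $1$ on $\ell^2(\mathcal R)$.
Otherwise, there are unit vectors $f_n$ with $\|Qf_n\|\to1$.
Since $\mu$ is positive on $S\cup\{e\}$, uniform convexity shows that the $f_n$ are asymptotically invariant under conjugation.
Any limit point of the probability measures $|f_n|^2$ is then a conjugation invariant mean on $\mathcal R$.
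This is impossible, because $W$ is not inner amenable.

The point $X_n$ lies in $N(\h)$ exactly when $X_n^{-1}rX_n\in B_{2R}(e)$.
Hence, for all $x$ and $\h$,
$$G(x,N(\h))\leq C_1:=\mathrm{Card}(B_{2R}(e))^{1/2}\sum_{n\geq0}\|Q\|^n.$$
This proves the first assertion, which in turn gives $u_\h(x)+u_\h(rx)=1$.
The function $u_\h$ is harmonic.
By the Harnack inequality, it is positive, and at least $c=(1+A^{2R})^{-1}$ on $N(\h)$.
Applying the strong Markov property at the first visit to $N(\h)$, we obtain
$$G(x,N(\h))\leq C_1\,\PP_x\big(\text{the walk visits }N(\h)\big)\leq C_1c^{-1}u_\h(x).\qedhere$$
\end{proof}

\begin{proposition}\label{propdoublesum}
If $\h\gg\h'$, then
$$\sum_{z\in N(\h)}\ \sum_{z'\in N(\h')}G(z,z')<\infty.$$
\end{proposition}

\begin{proof}
Let $r$ be the reflection of $\h$, and let $Z$ be the stabilizer of $\h$ in $W$.
It has index two in the centralizer of $r$.
The element $x^{-1}rx$ takes finitely many values for $x\in N(\h)$, and it determines the orbit of $x$ under this centralizer.
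So $N(\h)=ZY$ for a finite set $Y$.
By invariance of $G$ and Lemma~\ref{lemtransient}, our sum is at most
\begin{equation}\label{transport}
\sum_{y\in Y}\sum_{g\in Z}G(y,N(g\h'))\leq C_0\sum_{y\in Y}\sum_{g\in Z}u_{g\h'}(y).
\end{equation}

We now show that the half-spaces $g\h'$, $g\in Z$, have bounded overlap.
Fix $p\notin\h$.
By Lemma~\ref{lemfinite}, there is $k$ such that $(x|z)_{gp}\leq k$ for all $g\in Z$, $x\notin\h$ and $z\in g\h'$.
Suppose that $z\in g\h'\cap g'\h'$ with $g,g'\in Z$.
Since $gp$ and $g'p$ lie outside $\h$,
$$d(gp,g'p)=(g'p|z)_{gp}+(gp|z)_{g'p}\leq2k.$$
So a given point lies in $g\h'$ for at most $M=\mathrm{Card}(B_{2k}(e))$ elements $g\in Z$.
A sample path therefore eventually stays in $g\h'$ for at most $M$ such elements.
Taking expectations, $\sum_{g\in Z}u_{g\h'}\leq M$, and~(\ref{transport}) is finite.
\end{proof}

\subsection{Ancona inequalities across barriers}

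\begin{proof}[Proof of Theorem~\ref{thmAncona}]
The lower bound is~(\ref{triangle}).
The walls of an $L$-barrier centered at $p$ separate two points of $B_L(p)$, so there are finitely many such barriers.
By invariance, it is enough to treat one barrier and one point $p$.

Consider a trajectory from $x$ to $y$.
Let $z$ be its position just before it first enters $\h_1$, and $z'$ its position just before it first enters $\h_2$.
Then $z\in N(\h_1)$ and $z'\in N(\h_2)$, and these two times occur in this order.
Cutting the trajectory at these times gives
\begin{equation}\label{cut}
G(x,y)\leq\sum_{z\in N(\h_1)}\sum_{z'\in N(\h_2)}G(x,z)G(z,z')G(z',y).
\end{equation}

The point $z$ is within $2R$ of $\h_1$, and $z'$ is within $2R$ of $\h_2^c$.
By Lemma~\ref{lemfinite}, applied to $\h_0\gg\h_1$ and to $\h_2\gg\h_3$, the products $(x|z)_p$ and $(y|z')_p$ are bounded independently of $x,y,z,z'$.
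Proposition~\ref{propmonotone} then yields
$$G(x,z)G(z',y)\leq C'\,G(x,p)G(p,y).$$
The upper bound follows from~(\ref{cut}) and Proposition~\ref{propdoublesum}.

For trajectories that avoid $B_M(p)$, only the terms with $z\notin B_M(p)$ appear in~(\ref{cut}).
The corresponding part of the convergent series of Proposition~\ref{propdoublesum} tends to $0$ as $M\to\infty$.
Together with~(\ref{triangle}), this proves the last assertion.
\end{proof}

Any barrier is an $L$-barrier centered at $e$ for some $L$.
So for every chain $(\h_i)$, there are constants $C_i$ such that
\begin{equation}\label{chainAncona}
G(x,y)\leq C_i\,G(x,e)G(e,y)\qquad\text{for all }x\notin\h_i,\ y\in\h_{i+3}.
\end{equation}

\section{A map from the Martin boundary to the filling boundary}\label{secmap}

\subsection{Construction of the map}

\begin{definition}
A positive harmonic function $u$ is attached to $\xi\in\partial_f\Gamma$ if, for every half-space $\h$ containing $\xi$, the ratio $u/G(\cdot,e)$ is bounded on $\h^c$.
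We denote by $F_\xi$ the set of $\omega\in\partial_\mu\Gamma$ such that $K_\omega$ is attached to $\xi$.
\end{definition}

It suffices to check this condition on the terms of one chain representing $\xi$.

\begin{lemma}\label{lemneighborhood}
Let $\omega\in F_\xi$ and let $\h$ contain $\xi$.
Then $\omega$ has an open neighborhood $U$ in the Martin compactification such that $U\cap\Gamma\subset\h$.
\end{lemma}

\begin{proof}
Let $r$ be the reflection of $\h$.
The function $K_\omega$ tends to $0$ at infinity in $\h^c$.
If we had $K_\omega(x)\leq K_\omega(rx)$ for all $x\in\h$, it would tend to $0$ at infinity in $\Gamma$, contradicting the maximum principle.
So $K_\omega(x)>K_\omega(rx)$ for some $x\in\h$.
Let $U$ be the open set where $K(x,\cdot)>K(rx,\cdot)$.
If $y\notin\h$, then $y$ and $rx$ lie on the same side of the wall.
Lemma~\ref{lemreflection} gives $G(rx,y)\geq G(x,y)$, so $y\notin U$.
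\end{proof}

\begin{proposition}\label{propconvergence}
Let $\xi\in\partial_f\Gamma$ and let $y_n\in\Gamma$ converge to $\omega\in\partial_\mu\Gamma$.
Then $y_n$ converges to $\xi$ if and only if $\omega\in F_\xi$.
\end{proposition}

\begin{proof}
If $\omega\in F_\xi$, then $y_n\to\xi$ by Lemma~\ref{lemneighborhood}.
Conversely, suppose that $y_n\to\xi$ and let $(\h_i)$ represent $\xi$.
By~(\ref{chainAncona}), $K(x,y_n)\leq C_iG(x,e)$ for all $x\notin\h_i$, once $n$ is large.
We let $n$ tend to infinity.
\end{proof}

By compactness, the sets $F_\xi$ are therefore non-empty.
They are pairwise disjoint, since $\Gamma\cup\partial_f\Gamma$ is Hausdorff.
We let $\partial^f_\mu\Gamma$ be their union and define $\Pi$ by $\Pi^{-1}(\xi)=F_\xi$.
By Proposition~\ref{propconvergence}, $\Pi$ is equivariant and satisfies the convergence criterion of Theorem~\ref{thmprojection}.

\begin{lemma}\label{lemrepresentation}
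Let $u$ be attached to $\xi$, with $u(e)=1$.
Then $\nu_u$ is carried by the minimal points of $F_\xi$.
In particular, $F_\xi$ contains a minimal point.
\end{lemma}

\begin{proof}
Let $\h$ contain $\xi$, and let $T$ be the first time $m\geq n$ at which $X_m\notin\h$.
Then
$$\PP^u(T<\infty)=\EE_e[u(X_T);T<\infty]\leq C\,\EE_e[G(X_T,e);T<\infty]\leq C\sum_{m\geq n}p_m(e,e),$$
where $C$ does not depend on $n$.
The right-hand side tends to $0$ as $n\to\infty$.
So $X_n$ converges to $\xi$, $\PP^u$-almost surely.
By Proposition~\ref{propconvergence}, its Martin limit lies in $F_\xi$.
For the last assertion, take $u=K_\omega$ with $\omega\in F_\xi$.
\end{proof}

\subsection{Continuity}

\begin{proposition}\label{propcontinuity}
The map $\Pi$ is continuous and closed, with compact fibers.
\end{proposition}

\begin{proof}
Let $\omega_k\in F_{\xi_k}$ converge to $\omega\in\partial_\mu\Gamma$, and let $\xi$ be represented by $(\h_i)$.
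As $\partial_\mu\Gamma$ is compact, it is enough to prove that $\omega\in F_\xi$ if and only if $\xi_k\to\xi$.

Assume that $\omega\in F_\xi$, and fix $i$.
Let $U$ be the neighborhood given by Lemma~\ref{lemneighborhood} for $\h_{i+1}$.
For large $k$, we have $\omega_k\in U$.
A sequence in $\Gamma$ converging to $\omega_k$ then eventually lies in $\h_{i+1}$, and it converges to $\xi_k$.
So every half-space containing $\xi_k$ meets $\h_{i+1}$.
By~(\ref{absorb}), $\h_i$ contains $\xi_k$.
This proves that $\xi_k\to\xi$.

Conversely, assume that $\xi_k\to\xi$.
There are integers $i(k)\to\infty$ such that $\h_{i(k)}$ contains $\xi_k$ for large $k$.
By Lemma~\ref{lemneighborhood}, we can choose $y_k\in\h_{i(k)}$ within $1/k$ of $\omega_k$, for a fixed metric on the Martin compactification.
Then $y_k$ converges to both $\xi$ and $\omega$, so $\omega\in F_\xi$.
\end{proof}

This completes the proof of Theorem~\ref{thmprojection}.

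\subsection{Injectivity above recurrent points}

\begin{proposition}\label{propinjective}
If $\xi$ is recurrent, then $F_\xi$ is a single minimal point.
\end{proposition}

\begin{proof}
Let $(\h_0^j,\dots,\h_3^j)$ be $L$-barriers defining $\xi$, centered at points $p_j$.
Fix $x\in\Gamma$, and choose $j$ such that $\h_0^j$ contains neither $x$ nor $e$.
Applying Theorem~\ref{thmAncona} to both points, we get
$$C^{-2}K(x,p_j)\leq K(x,y)\leq C^2K(x,p_j)\qquad\text{for all }y\in\h_3^j,$$
where $C$ only depends on $L$.
By Proposition~\ref{propconvergence}, it follows that $K_\omega(x)\leq C^4K_{\omega'}(x)$ for all $\omega,\omega'\in F_\xi$.
This holds for every $x$.
By Lemma~\ref{lemrepresentation}, we can take $\omega'$ minimal, and then $\omega=\omega'$.
\end{proof}

We denote this point by $\Psi(\xi)$.
Above the recurrent points, $\Pi$ is a continuous closed bijection, so $\Psi$ is a homeomorphism onto its image.
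Write $\overline\h$ for the closure of $\h$ in the Martin compactification.
If a chain $(\h_i)$ represents a recurrent point $\xi$, Proposition~\ref{propconvergence} gives
\begin{equation}\label{shrink}
\bigcap_i\overline{\h_i}=\{\Psi(\xi)\}.
\end{equation}

\section{Measure of the recurrent points}\label{secmeasure}

In this section, products and translates are taken in $\Gamma$.

\subsection{Recurrent points have full harmonic measure}
The next proposition completes the proof of Theorem~\ref{thmrecurrent}.
Half-spaces as in its statement exist by Lemma~\ref{lemMorse}.

\begin{proposition}\label{proppaths}
Let $\h_0\gg\dots\gg\h_4$.
Almost surely, $X_n$ converges to a recurrent point $X_\infty$, which is represented by a chain of the form $(X_{n_j}\h_0)_j$ with $n_j\to\infty$.
\end{proposition}

\begin{proof}
Extend the walk to a path $(X_n)_{n\in\Z}$ with independent increments of law $\mu$ and $X_0=e$.
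Since $u_{\h_4}(e)>0$, with positive probability $X_n\in\h_4$ for all large $n$.
Lemma~\ref{lemtransient} also applies to $\check\mu$, so with positive probability $X_{-n}\notin\h_0$ for all large $n$.
These two events are independent.
Hence there is $T$ such that the event
$$\{X_{-n}\notin\h_0\text{ and }X_n\in\h_4\text{ for all }n\geq T\}$$
has positive probability.
By ergodicity of the shift on increments, there are almost surely infinitely many times $n\geq T$ such that
$$X_m\notin X_n\h_0\ \text{ for }m\leq n-T,\qquad X_m\in X_n\h_4\ \text{ for }m\geq n+T.$$
Call these times good.

If $n'$ is good, then $X_{n'}\h_0$ does not contain $e$.
A given half-space is of this form for finitely many good times $n'$ only, since the path last enters it within time $T$ of $n'$.
Fix a good time $n$.
For every good $n'$, the half-space $X_{n'}\h_0$ meets $X_n\h_4$, as both contain the end of the path.
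By Lemma~\ref{lemfinite}, $X_{n'}\h_0\subset X_n\h_3$ for all large good $n'$.

We can thus choose good times $n_j$ with $X_{n_{j+1}}\h_0\subset X_{n_j}\h_3$.
The barriers $X_{n_j}(\h_0,\dots,\h_3)$ are $L$-barriers for a common $L$.
They define a recurrent point, and the path converges to it.
\end{proof}

\subsection{Density of the Morse boundary}

\begin{lemma}\label{lemdensity}
Let $\xi\neq\xi'$ be recurrent.
Every minimal point $\omega$ lies in the closure of $\Gamma\Psi(\xi)\cup\Gamma\Psi(\xi')$.
\end{lemma}

\begin{proof}
Let $y_n\in\Gamma$ converge to $\omega$.
The points $\xi$ and $\xi'$ are represented by chains with disjoint first terms.
Passing to a subsequence and exchanging the two points if necessary, we get a chain $(\h_i)$ representing $\xi$ such that $y_n^{-1}\notin\h_0$ for all $n$.

Fix $x\in\Gamma$.
Since $(y_n^{-1}|y_n^{-1}x)_e\geq|y_n|-|x|$ tends to infinity, Lemma~\ref{lemfinite} shows that $y_n^{-1}x\notin\h_1$ for large $n$.
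The function $u=K_{\Psi(\xi)}$ is at most a multiple of $G(\cdot,e)$ outside $\h_1$.
By~(\ref{triangle}), it is at least $G(\cdot,e)/G(e,e)$ everywhere.
So, for large $n$,
$$K_{y_n\Psi(\xi)}(x)=\frac{u(y_n^{-1}x)}{u(y_n^{-1})}\leq C\,\frac{G(y_n^{-1}x,e)}{G(y_n^{-1},e)}=C\,K(x,y_n),$$
where $C$ does not depend on $x$.
Any limit point $\omega'$ of $y_n\Psi(\xi)$ thus satisfies $K_{\omega'}\leq CK_\omega$, and so $\omega'=\omega$.
\end{proof}

Taking for $\xi$ and $\xi'$ two points of the Morse boundary proves the first part of Theorem~\ref{thmdynamics}.

\subsection{Stationary measures and north-south dynamics}
Let $\lambda$ be a $\mu$-stationary probability measure on $\partial_\mu\Gamma$.
By Furstenberg's martingale argument \cite{Furstenberg}, $X_n\lambda$ almost surely converges weakly to a random measure $\lambda_\infty$ whose expectation is $\lambda$.

Let $\epsilon>0$.
There are infinitely many recurrent points, so $\lambda(\{\Psi(\xi)\})<\epsilon$ for one of them.
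Let $(\kk_i)$ represent it.
By~(\ref{shrink}), $\lambda(\overline{\kk_i})<\epsilon$ for some $i\geq4$.
Set $\h_m=\kk_{i-m}^c$ for $0\leq m\leq4$.
Then $\h_0\gg\dots\gg\h_4$ and $\lambda(\overline{\h_0})>1-\epsilon$.

Let $n_j$ be the times given by Proposition~\ref{proppaths}.
The compact set $X_{n_j}\overline{\h_0}$ has mass more than $1-\epsilon$ for $X_{n_j}\lambda$.
By~(\ref{shrink}), these sets decrease to $\{\Psi(X_\infty)\}$.
So $\lambda_\infty$ gives mass at least $1-\epsilon$ to $\Psi(X_\infty)$.
Since $\epsilon$ is arbitrary, $\lambda_\infty$ is the Dirac mass at this point, and $\lambda=\nu$.

Every non-empty closed invariant subset of $\partial_\mu\Gamma$ carries a stationary measure, and hence contains the support of $\nu$.
This support is invariant and lies in the closure of the minimal boundary.
The point $X_\infty$ is not deterministic, because all the functions $u_\h$ are positive.
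So the support contains the images of two recurrent points, and by Lemma~\ref{lemdensity} it contains every minimal point.
This proves the second part of Theorem~\ref{thmdynamics}.

\medskip
Finally, let $g\in\Gamma$ have rank one.
Applied to an axis of $g$, the proof of Lemma~\ref{lemMorse} gives half-spaces $\h_i$, $i\in\Z$, satisfying~(\ref{sandwich}).
The chains $(\h_i)_{i\geq0}$ and $(\h_{-i}^c)_{i\geq0}$ represent distinct recurrent points $\xi_+$ and $\xi_-$.
By~(\ref{shrink}), a compact set that misses $\Psi(\xi_-)$ is contained in some $\overline{\h_{-j}}$, and a neighborhood of $\Psi(\xi_+)$ contains some $\overline{\h_i}$.
Since $g$ increases the function $t$ by a positive constant,~(\ref{sandwich}) gives $g^n\h_{-j}\subset\h_i$ for large $n$.
The same argument applies to $g^{-1}$.
This completes the proof of Theorem~\ref{thmdynamics}. \qed

\section{A filling point with two minimal points above it}\label{secexample}

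Let $\Gamma$ be the group of Theorem~\ref{thmexample}, and let $\mu$ be uniform on its eight generators.
Croke and Kleiner \cite{CrokeKleiner} showed that in $\mathrm{CAT}(0)$ spaces on which such groups act, distinct geodesic rays can cross the same sequence of flats.
We construct harmonic functions that behave in the same way, by following a sequence of flats with two different slopes.

\subsection{Harmonic functions associated with a flat}
The wall dual to an edge $(g,ga)$ consists of the edges $(gb^m,gb^ma)$, $m\in\Z$.
Similarly, the wall dual to $(g,gd)$ consists of the edges $(gc^m,gc^md)$.

Let $\eta(m)$ be the probability that the walk from $e$ first steps to $a$ or $a^{-1}$, later crosses the same wall again, and lands at $b^m$ the first time it does so.
By symmetry, $\eta$ is even, and is unchanged if we replace $a,b$ by $d,c$.
It is positive.
Set
$$E(\theta)=\sum_{m\in\Z}\eta(m)\mathrm e^{\theta m},\qquad\sigma(\theta)=\tfrac14\cosh\theta+E(\theta).$$
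Half-spaces are connected, so by Lemma~\ref{lemtransient} the walk has a positive probability of never leaving a half-space in which it starts.
Thus $E(0)<1/4$ and $\sigma(0)<1/2$.

\begin{lemma}\label{lemsigma}
There exists $\theta_1>0$ such that $1/2<\sigma(\theta_1)<\infty$ and such that $\sum_m\mathrm e^{\theta m}G(e,b^m)$ is finite for $0\leq\theta\leq\theta_1$.
\end{lemma}

\begin{proof}
Observe the walk at its successive visits to the subgroup $\langle b\rangle\times\langle a,c\rangle$.
This induced walk has steps $a^{\pm1},b^{\pm1},c^{\pm1}$ of weight $1/8$, and further steps $c^m$ of weight $\eta(m)$.
Multiply the weight of $b^{\pm1}$ by $\mathrm e^{\pm\theta}$, and project to the free group $\langle a,c\rangle$.
We get a generating measure of total mass $\frac14\cosh\theta+\frac12+E(0)$, whose Green function at the identity is $\sum_m\mathrm e^{\theta m}G(e,b^m)$.

Let $\theta_1>0$ be the value for which this mass is $1$.
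As the free group is non-amenable, the Green function is finite for $0\leq\theta\leq\theta_1$.
Since $\eta(m)\leq G(e,b^m)$, the value $E(\theta_1)$ is finite.
Finally,
$$\sigma(\theta_1)=\tfrac12-E(0)+E(\theta_1)>\tfrac12.\qedhere$$
\end{proof}

The function $\sigma$ is continuous and strictly increasing on $[0,\theta_1]$.
We can therefore fix $\theta\neq\varphi$ in $(0,\theta_1)$ such that
$$\sigma(\theta)+\sigma(\varphi)=1.$$
Let $P=\langle b,c\rangle$, and let $\chi(b^mc^k)=\mathrm e^{\theta m+\varphi k}$.
The integral of $\chi$ against the step distribution of the walk induced on $P$ is $\sigma(\theta)+\sigma(\varphi)=1$.
So, if $T\geq0$ is the time of the first visit to $P$, the function
$$u(x)=\EE_x[\chi(X_T);T<\infty]$$
is harmonic on all of $\Gamma$.
It equals $\chi$ on $P$, hence is finite and positive everywhere.
It satisfies $u(bx)=\mathrm e^\theta u(x)$.
For $g\in\Gamma$, write $u^g(x)=u(g^{-1}x)/u(g^{-1})$.

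\begin{lemma}\label{lemflat}
Let $n\geq1$.
On the side of the wall dual to $(c^n,c^na)$ that contains $e$, the function $u^{c^na}$ is proportional to
$$V_n(x)=\sum_{m\in\Z}\mathrm e^{\theta m}G(x,c^nb^m).$$
Moreover, $u^{c^na}$ converges pointwise to $u$ as $n\to\infty$.
The same statements hold with $a,b,c,\theta$ replaced by $d,c,b,\varphi$.
\end{lemma}

\begin{proof}
The function $V_n$ is finite by Lemma~\ref{lemsigma} and the Harnack inequality.
Since $b$ commutes with $c^na$, both $V_n$ and $u^{c^na}$ are multiplied by $\mathrm e^\theta$ under $x\mapsto bx$.
So they are proportional on the line $c^n\langle b\rangle$.
Let $\tau$ be the time of the first visit to this line.
From a point $x$ on the side of $e$, the walk has to visit the line before reaching $c^naP$.
So both functions satisfy $f(x)=\EE_x[f(X_\tau);\tau<\infty]$ on this side.
This proves the first assertion.

Set $U(k)=\sum_m\chi(b^mc^k)G(e,b^mc^k)$.
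Weighting the walk induced on $P$ by $\chi$ and projecting to $\langle c\rangle$ gives an aperiodic random walk on $\Z$.
Its Green function is $U$, and its mean is $\sigma'(\varphi)\in(0,\infty)$.
Hence $U\leq U(0)<\infty$, and $U(k)\to1/\sigma'(\varphi)$ as $k\to+\infty$ by the renewal theorem \cite[Section~24]{Spitzer}.
Let $k_T$ be the exponent of $c$ in $X_T$.
Decomposing at the first visit to $P$ and using dominated convergence,
$$\mathrm e^{\varphi n}V_n(x)=\EE_x\big[\chi(X_T)\,U(n-k_T);T<\infty\big]\longrightarrow\frac{u(x)}{\sigma'(\varphi)}.$$
Any fixed $x$ lies on the side of $e$ for large $n$, so $u^{c^na}(x)=V_n(x)/V_n(e)$ tends to $u(x)$.
The last assertion follows by symmetry.
\end{proof}

\subsection{Proof of Theorem~\ref{thmexample}}
Let $v$ be the function obtained like $u$ after exchanging $\theta$ and $\varphi$.
Lemma~\ref{lemflat} applies to it as well.
Fix $0<\delta<\frac12|\mathrm e^\theta-\mathrm e^\varphi|$.
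Define $g_0=e$ and
$$g_k=g_{k-1}c^{n_k}a\ \text{ for odd }k,\qquad g_k=g_{k-1}b^{n_k}d\ \text{ for even }k.$$
By Lemma~\ref{lemflat}, we can choose the integers $n_k\geq1$ successively so that
$$|u^{g_k}-u^{g_{k-1}}|\leq2^{-k}\delta\quad\text{and}\quad|v^{g_k}-v^{g_{k-1}}|\leq2^{-k}\delta\quad\text{on }B_k(e).$$
Then $u^{g_k}$ and $v^{g_k}$ converge pointwise to positive harmonic functions $u_\infty$ and $v_\infty$, equal to $1$ at $e$.
Their values at $b$ are within $\delta$ of $\mathrm e^\theta$ and $\mathrm e^\varphi$ respectively, so $u_\infty\neq v_\infty$.

For $k\geq1$, let $\h_k$ be the half-space that contains $g_k$ and whose wall is dual to the last letter of $g_k$.
Walls labeled $a$ are crossed only by walls labeled $b$, and walls labeled $d$ only by walls labeled $c$.
So $\h_k$ and $\h_{k+1}$ do not cross, and no wall crosses both.
The flat $g_kP$ lies in $\h_k\setminus\h_{k+1}$.
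The point $g_{k+1}$ lies in both half-spaces, and the point preceding $g_k$ on our path lies in neither.
Therefore $\h_k\gg\h_{k+1}$, and these half-spaces define a filling point $\xi$.
None of them contains $e$.

By Lemma~\ref{lemflat}, outside $\h_k$ the function $u^{g_k}$ is a positive linear combination of functions $G(\cdot,y)$ with $y\in g_{k-1}P$.
For $k\geq i+4$, these points $y$ lie in $\h_{i+3}$.
Summing~(\ref{chainAncona}) over them gives
$$u^{g_k}(x)\leq C_i\,G(x,e)\,u^{g_k}(e)=C_i\,G(x,e)\qquad\text{for all }x\notin\h_i.$$
Hence $u_\infty$ is attached to $\xi$, and so is $v_\infty$.
By Lemma~\ref{lemrepresentation}, both are integrals of Martin kernels of minimal points of $F_\xi$.
Since they are distinct, $F_\xi$ contains at least two minimal points. \qed

\end{document}
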